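\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The P\'olya--Valiron problem in space]{On the P\'olya--Valiron problem for subharmonic functions in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be subharmonic in $\R^m$, $m\ge3$, and of non-integer order $\la>1$. Let $M(r)$ be its maximum on $|x|=r$, and let $N(r)$ be the integrated counting function of its Riesz mass. We prove that the best lower bound for $\limsup N(r)/M(r)$ has order of magnitude $|\sin\pi\la|\,\la^{1-m}$. We also find its exact value when the integer part of $\la$ is even and either $m/\la$ is large or $\la$ is slightly smaller than an odd integer.
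\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an entire function of non-integer order $\la$, with maximum modulus $M(r,f)$ and with $n(r)$ zeros in $|z|\le r$. A classical theorem of P\'olya~\cite{Po} and Valiron~\cite{Va} states that
\[
\limsup_{r\to\infty}\frac{n(r)}{\log M(r,f)}\ge\frac{\sin\pi\la}{\pi}\qquad(0<\la<1),
\]
and that equality holds for the Lindel\"of functions, whose zeros are regularly distributed on a ray. For $\la>1$ their method gives the lower bound
\[
\frac{|\sin\pi\la|}{\pi+A_0(1+\log\la)|\sin\pi\la|}
\]
with an absolute constant $A_0$. The P\'olya--Valiron problem is to find the best bound for $\la>1$. Shea and Wainger~\cite{SW} conjectured that the Lindel\"of functions remain extremal, and pointed out that even the order of magnitude was unknown. They used singular integrals to remove the logarithm when the zeros lie on a ray.

This paper concerns the same problem in $\R^m$, $m\ge3$. Throughout, $d=m-2$ and $q=\lfloor\la\rfloor$. Let $u$ be subharmonic in $\R^m$ and, without loss of generality, harmonic near the origin. Its Riesz measure $\mu$ is normalized so that $-|x|^{-d}$ has unit mass. Write
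\[
M(r)=\max_{|x|=r}u(x),\qquad n(r)=\mu\{|x|\le r\},\qquad N(r)=d\int_0^r\frac{n(t)}{t^{d+1}}\,dt .
\]
The order of $u$ is $\limsup\log^+M(r)/\log r$. The constant to be determined is
\[
C_m(\la)=\inf\Big\{\limsup_{r\to\infty}\frac{N(r)}{M(r)}:\ u\text{ has order }\la\Big\}.
\]
Put
\[
A_m(\la)=\frac{\pi\la}{|\sin\pi\la|}\cdot\frac{(\la+1)(\la+2)\cdots(\la+d)}{d!}.
\]
For $0<\la<1$ it is known that $C_m(\la)=1/A_m(\la)$, with extremal mass on a ray; see Hayman and Kennedy~\cite[Chapter 4]{HK} and Rao and Shea~\cite{RS}. For $\la>1$, estimating the Weierstrass kernel by its maximum on each sphere loses a factor $\log\la$, as it does in the plane. To our knowledge, neither the order of magnitude of $C_m(\la)$ nor its value at any non-integer $\la>1$ has been determined. Our first result settles the order of magnitude, with no assumption on the location of the mass.

\begin{thm}\label{thm order}
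Let $m\ge3$. For all non-integer $\la>1$ we have
\[
C_m(\la)\asymp_m\frac1{A_m(\la)}\asymp_m\frac{|\sin\pi\la|}{\la^{m-1}} .
\]
\end{thm}

\begin{rmk}
The proof uses the decay of zonal harmonics away from their poles. There is no such decay on the circle, and we make no claim about the planar problem.
\end{rmk}

We also study the exact constant. For orders above $1$, sharp results are available when $M(r)$ is replaced by an $L^2$ mean. These are due to Miles and Shea~\cite{MS} in the plane and to Rao and Shea~\cite{RS} in space, and they rest on estimating each spherical harmonic separately. For the maximum such estimates are not enough, because different harmonics contribute with different signs. Our second result shows that the formula for $\la<1$ nevertheless persists on infinitely many intervals of orders in every dimension $m\ge3$.

\begin{thm}\label{thm exact}
Let $m\ge3$, let $q\ge2$ be even, and let $q<\la<q+1$. Then
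\[
C_m(\la)=\frac1{A_m(\la)}
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $m\ge C_0q$, where $C_0$ is an absolute constant;
\item[(ii)] $q+1-\delta<\la<q+1$, where $\delta=\delta(q,m)>0$.
\end{enumerate}
\end{thm}

In these ranges, therefore, the analogue in space of the conjecture of Shea and Wainger is true.

\begin{rmk}\label{rmk odd}
Some restriction is necessary. In Section~\ref{sec example} we show that, for fixed $1<\la<2$ and large $m$, regularly distributed mass on a ray is not extremal. We do not determine the exact value of $C_m(\la)$ outside the ranges of Theorem~\ref{thm exact}.
\end{rmk}

\begin{rmk}\label{rmk n}
Both theorems remain true if $N(r)$ is replaced by $d\,n(r)/(\la r^d)$ in the definition of $C_m(\la)$; see the end of Section~\ref{sec criterion}.
\end{rmk}

Both proofs majorize the Weierstrass kernel by a combination of Gegenbauer polynomials, and then apply Plancherel's theorem in the variable $\log r$ to a vector-valued counting function. Polynomial bounds of this kind are familiar from the linear programming method on spheres~\cite{DGS,Yu}. The idea of viewing the logarithm as the absolute value of a singular integral is that of~\cite{SW}.

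\section{Proof of Theorem~\ref{thm order}}

In this section implied constants depend only on $m$, except in Section~\ref{sec criterion}. Let $\gamma$ be the distance from $\la$ to the nearest integer, so that $A_m(\la)\asymp q^{d+1}/\gamma$.

Define the normalized Gegenbauer polynomials $P_l$ by
\[
(1-2\rho v+\rho^2)^{-d/2}=\sum_{l\ge0}c_lP_l(v)\rho^l,\qquad c_l=\binom{l+d-1}{l}.
\]
For $-1\le v\le1$ put $\sigma=\sqrt{1-v^2}$. We use the following standard facts~\cite[\S\S4.7, 4.10, 7.33]{Sz}. First, there is Laplace's integral
\begin{equation}\label{eq laplace}
P_l(v)=\mathbb E\,\zeta^l,\qquad \zeta=v+i\sigma\cos\phi,
\end{equation}
where $\phi\in[0,\pi]$ has density proportional to $\sin^{d-1}\phi$. In particular $|P_l|\le1$, with strict inequality if $l\ge1$ and $|v|<1$. Next,
\begin{equation}\label{eq rec}
(l+d)P_{l+1}=(2l+d)vP_l-lP_{l-1}.
\end{equation}
Finally, $|P_l(v)|\ll(1+l\sigma)^{-d/2}$ and
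\[
vP_q-P_{q+1}=\frac{\sigma^2P_q'}{q+d}=\frac{q\sigma^2}{d+1}\widetilde P_{q-1},
\]
where $\widetilde P_l$ corresponds to $d+2$ in place of $d$. Since $d\ge1$, these give
\begin{equation}\label{eq decay}
|P_q|+|P_{q+1}|\ll W,\qquad |P_{q+1}-vP_q|\ll\sigma W,\qquad\text{where } W=(1+q\sigma)^{-1/2}.
\end{equation}

Let
\[
g(\rho,v)=\sum_{l=0}^q(-\rho)^lc_lP_l(v)-(1+2\rho v+\rho^2)^{-d/2}.
\]
By Hadamard's theorem in space~\cite[Chapter 4]{HK}, every $u$ of order $\la$ as above has the form
\begin{equation}\label{eq hadamard}
u(x)=\int |y|^{-d}\,g\Big(\frac{|x|}{|y|},-\frac{x\cdot y}{|x||y|}\Big)\,d\mu(y)+h(x),
\end{equation}
where $h$ is a harmonic polynomial of degree at most $q$. Note that $v=1$ means that $x$ and $y$ point in opposite directions. Set
\[
k(t)=e^{-\la t}(1-e^{-dt})\mathbf 1_{t>0},\qquad\text{so that}\quad \int_\R k=\frac{d}{\la(\la+d)},
\]
and write $\hat\beta(\xi)=\int\beta(t)e^{-i\xi t}dt$. The theorem is a consequence of three propositions.

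\begin{prop}\label{prop criterion}
Let $Q=\sum a_lP_l$ be a finite real combination with $\sum|a_l|\le1$. Let $\beta_0,\beta_1$ be real measurable functions that are $O(e^{-\gamma|t|})$. Suppose that
\begin{equation}\label{eq majorant}
e^{-\la t}g(e^t,v)\le (k*\beta_0)(t)+(k*\beta_1)(t)\,Q(v)\qquad(t\in\R,\ -1<v\le1).
\end{equation}
Then $C_m(\la)\ge1/S$, where $S=\|\hat\beta_0\|_\infty+\|\hat\beta_1\|_\infty$.
\end{prop}

\begin{prop}\label{prop kernel}
There is a majorant \eqref{eq majorant} with $S\ll q^{d+1}/\gamma$.
\end{prop}

\begin{prop}\label{prop ray}
We have $C_m(\la)\ll1/A_m(\la)$. If $q$ is even, then $C_m(\la)\le1/A_m(\la)$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop criterion}}\label{sec criterion}

Inequality \eqref{eq majorant} extends to $v=-1$ by continuity, with $g(1,-1)=-\infty$. By the addition theorem for spherical harmonics, there are maps $Y_l$ from the unit sphere into Euclidean spaces such that $Y_l(\omega)\cdot Y_l(\omega')=P_l(\omega\cdot\omega')$. Put
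\[
X(\omega)=\big(\operatorname{sgn}(a_l)|a_l|^{1/2}Y_l(-\omega)\big)_l,\qquad Y(\omega)=\big(|a_l|^{1/2}Y_l(\omega)\big)_l .
\]
Then $|X|,|Y|\le1$ and $Q(-\omega\cdot\omega')=X(\omega)\cdot Y(\omega')$.

Let $u$ have order $\la$, and define
\[
F(t)=\int \frac{k(t-\log|y|)}{|y|^{d+\la}}\,d\mu(y),\qquad
\mathbf F(t)=\int \frac{k(t-\log|y|)}{|y|^{d+\la}}\,Y\Big(\frac y{|y|}\Big)\,d\mu(y).
\]
Then $F(t)=e^{-\la t}N(e^t)$ and $|\mathbf F|\le F$. The function $F$ vanishes near $-\infty$, and Jensen's formula gives $F(t)=O(e^{\eps t})$ for every $\eps>0$. From \eqref{eq hadamard}, \eqref{eq majorant} and Fubini's theorem we obtain
\begin{equation}\label{eq M}
e^{-\la t}M(e^t)\le|\beta_0*F|(t)+|\beta_1*\mathbf F|(t)+O(e^{-\gamma t})\qquad(t\ge0).
\end{equation}

Suppose that $\limsup N/M<1/S'$ for some $S'>S$. Then there is a constant $C$ such that
\begin{equation}\label{eq contra}
S'F\le|\beta_0*F|+|\beta_1*\mathbf F|+Ce^{-\gamma|t|}\qquad\text{on all of }\R.
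\end{equation}
For $0<\eps<\gamma$ and $t_0>0$ let $w(t)=e^{-\eps|t-t_0|}$. Then $wF\in L^2$, and
\[
|w(t)-w(t-s)|\le(e^{\eps|s|}-1)\,w(t-s).
\]
Plancherel's theorem and Young's inequality therefore give
\[
\|w\,(\beta_1*\mathbf F)\|_2\le\Big(\|\hat\beta_1\|_\infty+\int|\beta_1(s)|(e^{\eps|s|}-1)\,ds\Big)\|wF\|_2,
\]
and similarly for $\beta_0*F$. Fix $\eps$ so small that the two integrals have sum at most $(S'-S)/2$. Multiplying \eqref{eq contra} by $w$ and taking norms, we get
\[
\tfrac12(S'-S)\|wF\|_2\le C\|we^{-\gamma|t|}\|_2\le C'e^{-\eps t_0},
\]
with $C'$ independent of $t_0$. Since $e^{\eps t_0}w(t)=e^{\eps t}$ for $t\le t_0$, letting $t_0\to\infty$ shows that $e^{\eps t}F\in L^2$. The Cauchy--Schwarz inequality in \eqref{eq M} now gives $M(r)\le C''r^{\la-\eps}$ for $r\ge1$. This contradicts the assumption that $u$ has order $\la$, and proves the proposition.

For Remark~\ref{rmk n}, put $F_1(t)=(d/\la)e^{-(\la+d)t}n(e^t)$. Then $F=F_1*(\la e^{-\la t}\mathbf 1_{t>0})$, so that $\|wF\|_2\le\frac{\la}{\la-\eps}\|wF_1\|_2<\infty$. The same argument thus applies with $F_1$ on the left of \eqref{eq contra}. The example in Section~\ref{sec ray} has $F_1\sim F$.

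\subsection{Proof of Proposition~\ref{prop kernel}}

We first derive a closed formula for $g$. Fix $v\in(-1,1]$ and put
\[
\Delta(\tau)=(1+2\tau v+\tau^2)^{1/2}=|\tau+v+i\sigma|,\qquad a=(q+1)c_{q+1}=(q+d)c_q .
\]
The operator $\Delta(\rho)^2\partial_\rho+d(\rho+v)$ annihilates $\Delta(\rho)^{-d}$, so it maps $g$ to a polynomial of degree at most $q+1$. This polynomial is $O(\rho^q)$ at the origin, because $g=O(\rho^{q+1})$. Computing its two coefficients, we find
\begin{equation}\label{eq ode}
\Delta(\rho)^2\partial_\rho g+d(\rho+v)g=(-1)^qa\rho^q(P_{q+1}+\rho P_q).
\end{equation}
Hence
\begin{equation}\label{eq formula}
g(\rho,v)=\frac{(-1)^qa}{\Delta(\rho)^{d}}\int_0^\rho\psi(\tau)\tau^q\,d\tau,\qquad
\psi(\tau)=\Delta(\tau)^{d-2}\big(P_{q+1}(v)+\tau P_q(v)\big).
\end{equation}

By \eqref{eq decay} we have $|P_{q+1}+\tau P_q|\ll W\Delta(\tau)$. Thus $|\psi(\tau)|\ll W\Delta(\tau)^{d-1}$ and $|\psi'(\tau)|\ll W\Delta(\tau)^{d-2}$. Write $\Delta=\Delta(\rho)$, and note that $\Delta(\tau)$ is $1$-Lipschitz. Treating $\rho-\tau\le\Delta/2$ and $\rho-\tau>\Delta/2$ separately, we see that
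\[
|\psi(\tau)-\psi(\rho)|\ll W\Delta^{d-1}\Big(\frac{\rho-\tau}{\Delta}+\Big(\frac{\rho-\tau}{\Delta}\Big)^{d}\Big)\qquad(0\le\tau\le\rho).
\]
Let $\rho=e^t$ with $|t|\ge1/q$, so that $\Delta\ge|\rho-1|\ge\rho/(2q)$. Since $\int_0^\rho(\rho-\tau)^j\tau^qd\tau\ll\rho^{q+1+j}q^{-j-1}$ for $j=1,d$, it follows that
\begin{equation}\label{eq expansion}
\frac{g(\rho,v)}{c_{q+1}\rho^{q+1}}=(-1)^q\frac{P_{q+1}+\rho P_q}{\Delta^2}+O\Big(\frac{W\rho}{q\Delta^2}\Big)=O\Big(\frac W\Delta\Big).
\end{equation}

Now define
\begin{gather*}
Q=\frac{(-1)^q}2(P_q-P_{q+1}),\qquad H(t)=\frac{te^{-|t|}}{t^2+q^{-2}},\\
E(t)=\big(1+q(1+q|t|)^{-3/2}\big)e^{-\gamma|t|}.
\end{gather*}
We claim that, for a constant $C=C(m)$ and all $t$ and $v$,
\begin{equation}\label{eq claim}
G(t,v):=\frac{e^{-\la t}g(e^t,v)}{c_{q+1}}\le H(t)Q(v)+CE(t).
\end{equation}

If $|t|\le1/q$, we discard the negative singular term of $g$ and get $g\le e\sum_{l\le q}c_l\ll qc_{q+1}$. Also $|H|\le q$ and $E\gg q$, so \eqref{eq claim} holds. If $|t|\ge1$, then $\Delta\gg\max(1,\rho)$, and \eqref{eq expansion} gives $|G|\ll e^{-\gamma|t|}$. The same bound holds for $H$.

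It remains to consider $1/q<|t|<1$. Here $E\asymp1+q^{-1/2}|t|^{-3/2}$. Put $\kappa=\sqrt{2(1+v)}$, so that $\Delta^2=(\rho-1)^2+\rho\kappa^2$, and $\sigma\asymp\kappa$ if $v\le0$. There are three cases.

If $v>0$, then $\Delta\ge1$, so $|G|\ll1$. Moreover $|Q|\ll\sigma W\le q^{-1/2}$ by \eqref{eq decay}, so $|HQ|\ll E$.

If $v\le0$ and $\kappa\ge|t|$, then $W\ll(q|t|)^{-1/2}$. Both $G$ and $HQ$ are $O(W/|t|)=O(E)$.

Finally let $v\le0$ and $\kappa<|t|$. By \eqref{eq decay},
\[
(-1)^q(P_{q+1}+\rho P_q)=(\rho-1)Q+\frac{(-1)^q}{2}(\rho+1)(P_q+P_{q+1})=(\rho-1)Q+O(\kappa W).
\]
Also $(\rho-1)/\Delta^2=1/(\rho-1)+O(\kappa^2/|t|^3)$ and $\kappa W\ll(|t|/q)^{1/2}$. Thus \eqref{eq expansion} gives
\[
G=\frac{e^{(q+1-\la)t}}{e^t-1}\,Q+O\Big(\frac{\kappa W}{t^2}+\frac1{qt^2}\Big)=\frac Qt+O(E)=HQ+O(E).
\]
This proves \eqref{eq claim}.

We next put \eqref{eq claim} in the form \eqref{eq majorant}. Let $k_1=k/\int k$. Then $k_1(s)\ll q^2se^{-qs}$ for $s>0$, and $k_1(s)\gg q$ for $1/(2q)\le s\le1/q$. The second bound gives $E\ll k_1*E$. From $|H'(t)|\ll q^2(1+q|t|)^{-2}e^{-|t|/2}$ we obtain, for $s>0$,
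\[
|H(t)-H(t-s)|\ll q^2s\,(1+qs)^2e^{s/2}\,(1+q|t|)^{-2}e^{-|t|/2}.
\]
Integrating against $k_1$ and using $\gamma\le1/2$, we get $|H-k_1*H|\ll E$. Therefore \eqref{eq majorant} holds with
\[
\beta_1=\frac{\la(\la+d)}d\,c_{q+1}H,\qquad \beta_0=C'\,\frac{\la(\la+d)}d\,c_{q+1}E,
\]
where $C'=C'(m)$.

The Fourier transform of $t/(t^2+q^{-2})$ is bounded by $\pi$. Multiplication by $e^{-|t|}$ convolves this transform with a probability density, so $\|\hat H\|_\infty\le\pi$. Also $\|\hat E\|_\infty\le4+2/\gamma$. Since $c_{q+1}\ll q^{d-1}$, the proposition follows.

\subsection{Proof of Proposition~\ref{prop ray}}\label{sec ray}

Place mass on a ray so that $n(r)=\la r^{\la+d}/d$, that is, $N(r)=r^\la$. The integral in \eqref{eq hadamard} becomes
\begin{equation}\label{eq U}
U(x)=\frac{\la(\la+d)}d\,r^\la\int_0^\infty g(\rho,v)\rho^{-\la-1}d\rho,
\end{equation}
where $r=|x|$ and $v$ is the cosine of the angle between $x$ and the opposite ray. Removing the mass in the unit ball changes $U$ by $O(r^q)$ and $N$ by $O(1)$ for large $r$, so we may work with $U$. Integrating by parts $q+1$ times and using the beta integral, we find
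\begin{equation}\label{eq mellin}
\frac{\la(\la+d)}d\int_0^\infty g(\rho,1)\rho^{-\la-1}d\rho=-\frac{\la(\la+d)}{d}\cdot\frac{\Gamma(-\la)\Gamma(\la+d)}{\Gamma(d)}=(-1)^qA_m(\la).
\end{equation}
For even $q$ this gives $M(r)\ge A_m(\la)r^\la$, as required.

The function $U$ is homogeneous, axially symmetric, and harmonic off the ray. Hence $U=(-1)^qA_m(\la)r^\la P_\la(v)$, where $P_\la$ is the solution of
\[
(1-v^2)P''-(d+1)vP'+\la(\la+d)P=0
\]
that is regular at $1$ and has $P_\la(1)=1$. For odd $q$ it therefore suffices to show that $\inf_vP_\la(v)\le-c(m)<0$ for all $\la\ge1$.

By Sturm comparison with $P_1(v)=v$, each such $P_\la$ has a simple zero in $[0,1)$, and so takes negative values. Continuity in $\la$ gives a uniform bound on compact ranges of $\la$. For $v>0$, formula \eqref{eq laplace} holds with $\la$ in place of $l$. Hence $P_\la(\cos(s/\la))\to\mathbb Ee^{is\cos\phi}$ as $\la\to\infty$. The limit is a positive multiple of the Bessel function $s^{-(d-1)/2}J_{(d-1)/2}(s)$, which is negative for some $s>0$. This completes the proof of Proposition~\ref{prop ray}, and of Theorem~\ref{thm order}.

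\section{Proof of Theorem~\ref{thm exact}}

Let $q\ge2$ be even, and put $\alpha=q+1-\la\in(0,1)$ and $g_1(\rho)=g(\rho,1)$. By Propositions~\ref{prop criterion} and~\ref{prop ray}, it suffices to find a majorant \eqref{eq majorant} with $S=A_m(\la)$. This would be immediate if $g(\rho,v)\le g_1(\rho)$ held everywhere, but that inequality fails for large $\rho$ and $v$ near $-1$. We show that the excess at large $\rho$ can be offset by the deficit at small $\rho$.

Taylor's formula gives
\begin{equation}\label{eq taylor}
g_1(z)=az^{q+1}\int_0^1(1-s)^q(1+sz)^{-d-q-1}ds\qquad(\Re z\ge0).
\end{equation}
The derivatives of $g_1$ of order at most $q$ vanish at $0$, and $g_1^{(q+1)}>0$ on $[0,\infty)$. Hence $g_1,g_1',g_1''\ge0$ there. Define
\[
\rho_0=\frac{q+1}{2(d+q+1)},\qquad J=\int_{1/2}^1(1-s^d)s^{q-2}ds .
\]

\begin{prop}\label{prop exact}
Suppose that $0<\eps\le1$, $L>0$ and $\rho_2>0$ satisfy, for all $v\in(-1,1]$,
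\begin{align}
g(\rho,v)&\le\big(1-\eps(1-v)\big)g_1(\rho)&&(\rho\le2\rho_2),\label{eq small}\\
g(\rho,v)&\le g_1(\rho)+L\rho^{q-1}(1-v)&&(\rho\ge2\rho_2).\label{eq large}
\end{align}
Put
\[
\rho_1=\min(\rho_0,\rho_2),\qquad T=\log\frac{\rho_2}{\rho_1},\qquad
\Theta=\frac{3}{\eps(q+1)J}\Big(1+\frac{L}{c_{q+1}\rho_1^2}\Big).
\]
If
\begin{equation}\label{eq condition}
2\alpha\,\Theta\,e^{-T}(T+3)^2\le1,
\end{equation}
then $C_m(\la)=1/A_m(\la)$.
\end{prop}

\begin{prop}\label{prop dimension}
If $d\ge6400q$, then \eqref{eq small} and \eqref{eq large} hold with $\eps=1/4$, $L=3c_{q-1}$ and $\rho_2=1/160$.
\end{prop}

We first deduce the theorem. In case (i), take the constants of Proposition~\ref{prop dimension}. Restricting the integral $J$ to $[1-\frac1q,1-\frac1{2q}]$ shows that $J\gg1/q$. Moreover
\[
c_{q+1}\rho_0^2=c_{q-1}\frac{(q+1)(q+d)(q+d-1)}{4q(q+d+1)^2}\gg c_{q-1}.
\]
Both implied constants are absolute, and $\rho_1=\rho_0$. So $\Theta$ is bounded by an absolute constant. On the other hand, $T=\log\frac{d+q+1}{80(q+1)}$ tends to infinity with $d/q$. Thus \eqref{eq condition} holds if $C_0$ is large enough.

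In case (ii), fix $q$ and $d$. Markov's inequality gives $0\le1-P_l(v)\le l^2(1-v)$. Hence, as $\rho\to0$,
\[
g_1(\rho)-g(\rho,v)=c_{q+1}\rho^{q+1}\big(1-P_{q+1}(v)\big)+O_{q,d}\big(\rho^{q+2}(1-v)\big).
\]
The polynomial $(1-P_{q+1}(v))/(1-v)$ is positive on $[-1,1]$, since $P_{q+1}(-1)=-1$, $P_{q+1}<1$ on $(-1,1)$, and $P_{q+1}'(1)>0$. So \eqref{eq small} holds for some $\eps$ and $\rho_2$. Since $1+2\rho v+\rho^2\le(1+\rho)^2$, we also have
\begin{equation}\label{eq odd terms}
g(\rho,v)-g_1(\rho)\le\sum_{l<q,\ l\text{ odd}}c_l\rho^l\big(1-P_l(v)\big),
\end{equation}
and this gives \eqref{eq large} for some $L$. None of these constants depends on $\la$. Therefore \eqref{eq condition} holds for all sufficiently small $\alpha$.

\subsection{Proof of Proposition~\ref{prop exact}}

For a function $b$ on $(0,\infty)$ write
\[
\mathcal Ib(\rho)=\int_0^\rho\big(1-(\tau/\rho)^d\big)\,b(\tau)\,\frac{d\tau}\tau .
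\]
This operator preserves positivity. If $\beta(t)=e^{-\la t}b(e^t)$, then $e^{-\la t}\mathcal Ib(e^t)=(k*\beta)(t)$. Integration by parts shows that $g_1=\mathcal Ib_*$, where
\[
b_*=\frac1d\big(\rho^2g_1''+(d+1)\rho g_1'\big)\ge\rho g_1'\ge0 .
\]
We have $b_*=O(\min(\rho^{q+1},\rho^q))$, and \eqref{eq mellin} becomes
\begin{equation}\label{eq total}
\int_0^\infty b_*(\rho)\rho^{-\la-1}d\rho=A_m(\la).
\end{equation}
Equation \eqref{eq ode} at $v=1$ reads $(1+\rho)g_1'+dg_1=a\rho^q$, and \eqref{eq taylor} gives $g_1\le a\rho^{q+1}/(q+1)$. It follows that $b_*\ge a\rho^{q+1}/3$ for $\rho\le\rho_0$.

Define
\[
b(\rho)=\frac{\eps a}3\,\rho^{q+1}\mathbf 1_{\rho<\rho_1}-\frac{L+c_{q+1}\rho_1^2}{J}\,\rho^{q-1}\mathbf 1_{\rho>\rho_2}.
\]
Then $b\le\eps b_*$, so $\mathcal Ib\le\eps g_1$ everywhere. For $\rho\ge2\rho_2$ we have
\[
\mathcal Ib(\rho)\le c_{q+1}\rho_1^{q+1}-(L+c_{q+1}\rho_1^2)\rho^{q-1}\le-L\rho^{q-1}.
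\]
Thus \eqref{eq small} and \eqref{eq large} give, for all $\rho>0$,
\[
g(\rho,v)\le g_1(\rho)-(1-v)\,\mathcal Ib(\rho)=\mathcal I(b_*-b)(\rho)+v\,\mathcal Ib(\rho).
\]
This is \eqref{eq majorant} with $Q=P_1$, $\beta_0(t)=e^{-\la t}(b_*-b)(e^t)$ and $\beta_1(t)=e^{-\la t}b(e^t)$. Since $\beta_0\ge0$, we have $\|\hat\beta_0\|_\infty=\int\beta_0$. In view of \eqref{eq total}, it remains to prove that $\|\hat\beta_1\|_\infty=\int\beta_1$, although $\beta_1$ changes sign.

Up to a translation and a positive factor, $\beta_1$ equals $p-\eta\tilde p$, where
\[
p(t)=e^{\alpha t}\mathbf 1_{t<0},\qquad \tilde p(t)=e^{-(2-\alpha)(t-T)}\mathbf 1_{t>T},\qquad \eta=\Theta e^{-(2-\alpha)T}\le\Theta e^{-T}.
\]
By \eqref{eq condition}, its integral is at least $1/\alpha-\eta>0$. Fix $\xi\in\R$, put $\theta=\min(1,\xi^2/\alpha^2)$, and let
\[
[f_1,f_2]=\iint\big(1-\cos\xi(t-t')\big)f_1(t)f_2(t')\,dt\,dt' .
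\]
For real $f$ we have $[f,f]=\hat f(0)^2-|\hat f(\xi)|^2$. In particular $[\tilde p,\tilde p]\ge0$ and
\[
[p,p]=\frac1{\alpha^2}-\frac1{\alpha^2+\xi^2}\ge\frac{\theta}{2\alpha^2}.
\]
The measure $p(t)\tilde p(t')\,dt\,dt'$ has mass at most $1/\alpha$. After it is normalized, $t'-t$ has root mean square at most $T+\sqrt2+\sqrt2/\alpha\le(T+3)/\alpha$. Since $1-\cos x\le\min(2,x^2/2)$, this gives
\[
[p,\tilde p]\le\frac{(T+3)^2}{2\alpha}\,\theta .
\]
Combining these estimates with \eqref{eq condition}, we conclude that
\[
[p-\eta\tilde p,\,p-\eta\tilde p]\ge\frac{\theta}{2\alpha^2}\big(1-2\alpha\eta(T+3)^2\big)\ge0 .
\]
Hence $|\hat\beta_1(\xi)|\le\hat\beta_1(0)$, and $S=A_m(\la)$.

\subsection{Proof of Proposition~\ref{prop dimension}}

We distinguish three ranges of $v$.

\smallskip\noindent\emph{The range $v\ge1/40$.}
By \eqref{eq laplace} and analytic continuation in $\rho$, we have $g(\rho,v)=\mathbb E\,g_1(\rho\zeta)$ for all $\rho>0$. Since $\Re\zeta=v$, formula \eqref{eq taylor} gives $|g_1(\rho\zeta)|\le(|\zeta|/v)^{q+1}g_1(\rho v)$. It also shows that
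\[
\frac{g_1(\rho)}{\rho^q}=a\int_0^\rho(1-\tau/\rho)^q(1+\tau)^{-d-q-1}d\tau
\]
is increasing, so $g_1(\rho v)\le v^qg_1(\rho)$. Using $|\zeta|\le1$ and $\mathbb E\cos^2\phi=1/(d+1)$, we obtain
\[
\frac{g(\rho,v)}{g_1(\rho)}\le\frac{\mathbb E|\zeta|^2}{v}=v+\frac{(1-v)(1+v)}{(d+1)v}\le1-\frac{1-v}2 .
\]
This proves both \eqref{eq small} and \eqref{eq large} in this range.

For $v\le1/40$, put $t_l=c_l\rho^l$ and note that
\begin{equation}\label{eq ratio}
\frac{t_{l-1}}{t_l}=\frac{l}{(l+d-1)\rho}\le\frac1{10}\qquad\text{if }1\le l\le q\text{ and }d\rho\ge10q .
\end{equation}
This applies when $\rho\ge1/80$. The right side of \eqref{eq odd terms} is then at most $\frac{200}{99}t_{q-1}\le3(1-v)t_{q-1}$, which proves \eqref{eq large}. For \eqref{eq small} it now suffices to show that
\begin{equation}\label{eq half}
g(\rho,v)\le\tfrac12\,g_1(\rho)\qquad(\rho\le1/80,\ -1<v\le1/40).
\end{equation}

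\smallskip\noindent\emph{The range $|v|\le1/40$.}
For $1\le l\le q$, the recurrence \eqref{eq rec} gives $|P_{l+1}|\le\frac1{20}|P_l|+\frac1{200}|P_{l-1}|$. By induction, $|P_l(v)|\le10^{-l}$ for $l\le q+1$.

Suppose first that $d\rho\ge10q$. By \eqref{eq ratio},
\[
g(\rho,v)\le\sum_{l\le q}10^{-l}t_l\le(q+1)10^{-q}t_q\le0.03\,t_q .
\]
The Taylor polynomial of $(1+\rho)^{-d}$ of even degree $q-2$ is at least $(1+\rho)^{-d}$. Hence $g_1(\rho)\ge t_q-t_{q-1}\ge0.9\,t_q$, and \eqref{eq half} follows.

Suppose next that $d\rho\le10q$. We have $\Delta(\tau)^2\ge1-v^2$ and $(\log\Delta)'(\tau)\ge-|v|/(1-v^2)$. So, for $0\le\tau\le\rho$,
\[
\Big(\frac{\Delta(\tau)}{\Delta(\rho)}\Big)^d\le e^{0.26q}\le1.3^q,\qquad
\frac{|P_{q+1}+\tau P_q|}{\Delta(\tau)^2}\le0.12\cdot10^{-q}.
\]
By \eqref{eq formula}, $g(\rho,v)\le0.12\,(0.13)^qt_{q+1}\le0.003\,t_{q+1}$. On the other hand, the weighted arithmetic--geometric mean inequality gives $(1+\tau)/(1+\rho)\ge(\tau/\rho)^{\rho/(1+\rho)}\ge(\tau/\rho)^\rho$. Hence \eqref{eq formula} at $v=1$ yields
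\[
g_1(\rho)=a\int_0^\rho\Big(\frac{1+\tau}{1+\rho}\Big)^d\frac{\tau^q\,d\tau}{1+\tau}\ge\frac{a\rho^{q+1}}{(1+\rho)(q+1+d\rho)}\ge\frac{t_{q+1}}{12}.
\]
Again \eqref{eq half} follows.

\smallskip\noindent\emph{The range $v\le-1/40$.}
Put $y=-v$ and $r_l=P_{l+1}(y)/P_l(y)$, so that $r_0=y$. If $1\le l\le q$ and $r_{l-1}\ge y/2$, then \eqref{eq rec} gives
\[
r_l\ge y-\frac{2l}{dy}\ge\frac y2,
\]
because $4q/d\le1/1600\le y^2$. Since $q$ is even, it follows that $P_q(v)>0$ and $P_{q+1}(v)\le-P_q(v)/80$. Thus $\psi\le0$ on $[0,1/80]$, and \eqref{eq formula} gives $g(\rho,v)\le0$ for $\rho\le1/80$. This proves \eqref{eq half}, and completes the proof of Theorem~\ref{thm exact}.

\section{Proof of the assertion in Remark~\ref{rmk odd}}\label{sec example}

Fix $1<\la<2$ and let $d\to\infty$. Implied constants now depend only on $\la$. Here
\[
g(\rho,v)=1-d\rho v-(1+2\rho v+\rho^2)^{-d/2}\le\min\big(\tfrac12d\rho^2,\ 1-d\rho v\big),
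\]
where the first bound follows from convexity.

We first estimate the ray function $U$. If $v\ge-d^{-1/4}$, splitting \eqref{eq U} at $\rho=d^{-1/4}$ gives $U\le O(d^{(2+\la)/4})r^\la$. If $v<-d^{-1/4}$, the positive part of $g$ contributes $O(d)$ to the integral. However, $g\le1+d-e^{3\sqrt d/8}$ for $|v|/2\le\rho\le|v|$, so $U<0$ for large $d$. Thus $U$ has $M(r)/N(r)=o(d)$.

Now keep the same radial distribution of mass, but move the part in $2^j\le|y|<2^{j+1}$ to the ray through the coordinate vector $e_j$, with indices taken modulo $m$. Let $u$ be the corresponding integral \eqref{eq hadamard}. For $2^j\le r<2^{j+1}$, evaluate $u$ at $x=re_{j-2}$.

Mass on the other axes contributes non-negatively, since $g(\rho,0)\ge0$. Mass on the same axis has either $\rho\ge2$ or $\rho\le2^{3-m}$. In the first case $g(\rho,-1)\ge2d$, and the segment with index $j-2$ alone contributes $\gg dr^\la$. In the second case $g(\rho,-1)=O(d^2\rho^2)$, and the total contribution is $O(d^22^{-(2-\la)m})r^\la$. So $M(r)\gg dN(r)$ for all $r$, and $U$ is not extremal when $m$ is large.

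\end{document}
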